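# Isoholonomic inequalities for quantum gates under rank and pulse-area constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** The isoholonomic inequality bounds the Hilbert–Schmidt length of a loop of subspaces in terms of its holonomy. We strengthen it to a hierarchy of sharp inequalities, one for each positive integer $k$, whose constants do not depend on the dimension of the Hilbert space. The $k$th inequality shows that a drive of instantaneous rank at most $k$ can do no better than the best drive with $k$ auxiliary levels, however many levels it visits. The first inequality gives the least total pulse area of every holonomic gate and shows that one auxiliary level attains it. We also determine the least gate time for a Hamiltonian of bounded operator norm within a factor $\sqrt3$, and we construct a single loop that is optimal within a universal factor for all unitarily invariant norms. For the $n$-dimensional Fourier transform and fixed $k$, the new bound is of order $n$, whereas the earlier bound is of order $\sqrt n$.

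## 1 Introduction

A holonomic gate is carried out by moving the computational space around a loop in a larger Hilbert space [1–3]. How short this loop can be is Montgomery's isoholonomic problem [4], whose extremal curves are described in Refs. [4, 5]. Starting from an estimate for pure states [4, 6], Sönnerborn [7] proved a lower bound on the Hilbert–Schmidt length of the loop. He showed that it is attained when there is one auxiliary level for each eigenvalue of the gate different from $1$, and he left open whether fewer levels suffice.

That inequality has since been extended to projective gates [8] and mixed states [9], and it has been supplemented with explicit implementations [10]. A bound of a different kind, on the curvature flux through the loop, appears in Ref. [11]. Albertini, D'Alessandro, and Sheller [12] solved the corresponding control problem for a three-level $\Lambda$ system.

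The optimal loops of Ref. [7] move all nontrivial eigenvectors of the gate at once, through orthogonal channels. Common drives open only one or a few channels at a time [2, 13], and their cost is often a pulse area or an operator norm. Since the channels may turn as time passes, a drive of low rank can explore arbitrarily many levels. The problem is therefore not confined to a small Grassmann manifold, and the extremal equations of Refs. [4, 5] do not govern it.

In this paper we solve the rank-constrained and pulse-area problems exactly. The derivation uses no extremal equations. A trace formula, based on the spectral shift operator of Refs. [14, 15], bounds the length of any loop by the cost of a schedule for $k$ parallel machines. We then show that interrupting jobs cannot lower this cost, in analogy with a theorem of McNaughton [16].

Section 2 states the results, and Sec. 3 collects the facts we need about lifts and norms. Section 4 derives the inequalities, with two technical steps deferred to appendices. Section 5 gives applications. Section 6 proves tightness and treats the remaining norms.

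## 2 Results

Let $\mathcal R$ be a subspace of dimension $n$ and codimension $m\ge1$ in a finite-dimensional Hilbert space $\mathcal H$. Curves are piecewise continuously differentiable on $[0,\tau]$, and $\hbar=1$. Let $\Gamma\neq1$ be a gate, that is, a unitary operator on $\mathcal R$. We write its eigenvalues different from $1$ as $e^{i\theta_j}$, with
$$0<\theta_1\le\theta_2\le\dots\le\theta_r<2\pi .$$
For each positive integer $k$ we define the *$k$th isoholonomic bound*
$$
L_k(\Gamma)=\Bigg(\sum_{\substack{1\le i\le j\le r\\ i\equiv j \bmod k}}\theta_i\,(2\pi-\theta_j)\Bigg)^{1/2}. \tag{1}
$$
The bound $L(\Gamma)$ of Ref. [7] keeps only the diagonal terms $L(\theta_j)^2=\theta_j(2\pi-\theta_j)$. Thus $L_k(\Gamma)=L(\Gamma)$ for $k\ge r$, and $L_k(\Gamma)>L(\Gamma)$ for $k<r$.

Let $\mathcal R_t$ be a loop at $\mathcal R$ with orthogonal projections $P_t$. Its *principal speeds* $v_1\ge v_2\ge\cdots$ are the singular values of $Z_t=(1-P_t)\dot P_tP_t$, and its *rank* at time $t$ is the rank of $Z_t$. Each unitarily invariant norm defines a length $\int_0^\tau\|Z_t\|\,dt$. The Hilbert–Schmidt norm gives the length $\mathcal L$ used in Ref. [7]. We write $\mathcal L_k$ for the length defined by the spectral $k$-support norm [17, 18],
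$$
\|Z\|_{[k]}^2=\inf\Big\{\sum_a \frac{v_a^2}{w_a}\;:\;0<w_a\le1,\ \sum_aw_a\le k\Big\}. \tag{2}
$$

Our main result is that every loop with holonomy $\Gamma$ satisfies
$$
\mathcal L_k[\mathcal R_t]\ge L_k(\Gamma)\qquad(k=1,2,\dots), \tag{3}
$$
whatever the dimension of $\mathcal H$. Moreover, for every gate and every codimension, the minimum over such loops is
$$
\min\mathcal L_k[\mathcal R_t]=L_{\min(k,m)}(\Gamma). \tag{4}
$$
For $k\ge n$, Eq. (3) is the inequality of Ref. [7]. Three further consequences follow.

*Rank constraints.* If the rank of the loop never exceeds $k$, then
$$
\mathcal L[\mathcal R_t]\ge L_k(\Gamma), \tag{5}
$$
and $k$ auxiliary levels suffice for equality.

*Pulse area.* With no assumption on the rank,
$$
\int_0^\tau(v_1+v_2+\cdots)\,dt\ \ge\ \Big(\sum_{i\le j}\theta_i(2\pi-\theta_j)\Big)^{1/2}, \tag{6}
$$
and one auxiliary level suffices for equality.

*Small codimension.* The least Hilbert–Schmidt length is $L_m(\Gamma)$. Hence the inequality of Ref. [7] is tight if and only if $m\ge r$.

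For other norms we obtain the minimum up to a constant factor. Let $\mathcal L_{\rm op}$ be the operator-norm length, and set
$$
\Lambda_m(\Gamma)=\max\Big\{\max_jL(\theta_j),\ \frac{L_m(\Gamma)}{\sqrt m}\Big\}.
$$
Then the infimum over loops with holonomy $\Gamma$ satisfies
$$
\Lambda_m(\Gamma)^2\le\inf\mathcal L_{\rm op}[\mathcal R_t]^2\le\frac{L_m(\Gamma)^2+L(\Gamma)^2}{m}+\max_jL(\theta_j)^2\le3\Lambda_m(\Gamma)^2. \tag{7}
$$
Finally, there is an explicit loop $\mathcal R_t^*$ in $\mathcal H$ with holonomy $\Gamma$ such that
$$
\mathcal L_\Phi[\mathcal R^*_t]\le14\,\mathcal L_\Phi[\mathcal R_t] \tag{8}
$$
for every unitarily invariant norm $\Phi$ and every loop $\mathcal R_t$ in $\mathcal H$ with holonomy $\Gamma$. We do not claim that the constants $3$ and $14$ are optimal.

## 3 Parallel transport and unitarily invariant lengths

### 3.1 Horizontal lifts

As in Ref. [7], a frame is a row $F=(|u_1\rangle\cdots|u_n\rangle)$ of orthonormal vectors. A lift $F_t$ of $\mathcal R_t$ is horizontal if $F_t^\dagger\dot F_t=0$, and the holonomy is then $F_\tau F_0^\dagger$. For such a lift $Z_t=\dot F_tF_t^\dagger$, so the principal speeds are the singular values of $\dot F_t$. We always start from a frame of eigenvectors of $\Gamma$, with $\Gamma|u_j\rangle=e^{i\theta_j}|u_j\rangle$ for $j\le r$.

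For $S\subseteq\{1,\dots,r\}$, let $\Gamma_S$ be the restriction of $\Gamma$ to the span of the $|u_j\rangle$ with $j\in S$. The corresponding columns of $F_t$ form a horizontal lift of a loop of $|S|$-dimensional subspaces with holonomy $\Gamma_S$. We call it a *subloop*. It has at most $|S|$ nonzero principal speeds, and the $a$th of these is at most $v_a$.

### 3.2 The $k$-support norms

Equation (2) defines a unitarily invariant norm [18]. By the Cauchy–Schwarz inequality, $\|Z\|_{[1]}$ is the trace norm $\|Z\|_{\rm tr}$. If $Z$ has rank at most $k$, the weights of its nonzero singular values can be taken arbitrarily close to $1$, and so
$$
\|Z\|_{[k]}=\|Z\|_{\rm HS}\qquad(\operatorname{rank}Z\le k). \tag{9}
$$
Thus Eqs. (5) and (6) follow from Eq. (3).

The rank of a loop never exceeds $m$. Hence $\mathcal L_k=\mathcal L_m=\mathcal L$ for $k\ge m$, and the lower bound in Eq. (4) also follows from Eq. (3).

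### 3.3 Hamiltonians

If $H_t$ generates the loop, then $Z_t=-i(1-P_t)H_tP_t$. The off-diagonal part
$$
\bar H_t=(1-P_t)H_tP_t+P_tH_t(1-P_t) \tag{10}
$$
generates the same loop. It is parallel transporting, meaning that $P_t\bar H_tP_t=0$, and so it implements the holonomy [7]. Its nonzero eigenvalues are the nonzero numbers $\pm v_a$. Since $2\bar H_t=H_t-(2P_t-1)H_t(2P_t-1)$, we have
$$
2\|Z_t\|_{\rm tr}\le\|H_t\|_{\rm tr},\qquad\|Z_t\|_{\rm op}\le\|H_t\|_{\rm op}, \tag{11}
$$
with equality when $H_t=\bar H_t$.

*Remark 1.* A parallel transporting Hamiltonian with at most $k$ positive eigenvalues generates a loop of rank at most $k$. Indeed, every $|\psi\rangle\in\mathcal R_t$ has $\langle\psi|H_t|\psi\rangle=0$. If $|\psi\rangle$ is also orthogonal to the positive eigenspaces, then $H_t|\psi\rangle=0$.

## 4 The hierarchy of isoholonomic inequalities

In this section we prove Eq. (3). We write $x_j=\theta_j/2\pi$ and $y_\pm=\max(\pm y,0)$.

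### 4.1 A weighted kinetic energy

Fix $\epsilon>0$. Reparametrize the loop in proportion to $\int_0^t(\|Z_{t'}\|_{[k]}+\epsilon/\tau)\,dt'$, so that the new parameter runs over $[0,2\pi]$. Then $\|Z_t\|_{[k]}<(\mathcal L_k+\epsilon)/2\pi$ at all times, one-sided limits included.

Let $A=\operatorname{diag}(x_1,\dots,x_r,0,\dots,0)$. The frames $E_t=F_te^{-itA}$ form a closed curve. The same construction gives a closed curve of frames $E_t'$ for $\mathcal R_t^\perp$. In the moving basis $(E_t\ E_t')$, the operator $D=i\,d/dt$ on periodic $\mathcal H$-valued functions becomes
$$
\mathsf K=\begin{pmatrix}D+A&B_t^\dagger\\B_t&D+C_t\end{pmatrix},\qquad B_t=iE_t'^\dagger\dot E_t,\qquad C_t=iE_t'^\dagger\dot E_t'. \tag{12}
$$
The singular values of $B_t$ are the principal speeds. Since $\mathsf K$ is unitarily equivalent to $D$, it has no spectrum in $(0,1)$. The block $D+A$ has exactly the eigenvalues $x_1,\dots,x_r$ in that interval.

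By Eq. (2), for each $t$ there is an $m\times m$ matrix $W_t$ with
$$
0<W_t\le1,\qquad\operatorname{tr}W_t\le k,\qquad\operatorname{tr}(B_t^\dagger W_t^{-1}B_t)<\Big(\frac{\mathcal L_k+\epsilon}{2\pi}\Big)^2 .
$$
The last inequality is strict, so by compactness we can take $W_t$ piecewise constant with finitely many pieces. In particular, $W_t\ge\delta$ for some $\delta>0$. Define
$$
\mathcal E=\frac1{2\pi}\int_0^{2\pi}\operatorname{tr}(B_t^\dagger W_t^{-1}B_t)\,dt .
$$
As $\epsilon$ is arbitrary, Eq. (3) follows once we show that
$$
4\pi^2\mathcal E\ge L_k(\Gamma)^2. \tag{13}
$$

### 4.2 From a loop to a schedule

For real $\lambda$, consider the self-adjoint operator $D+C_t+\lambda W_t$ on periodic $\mathbb C^m$-valued functions. Appendix B shows that its eigenvalues can be listed, with multiplicity, as
$$\dots\ge\psi_0(\lambda)\ge\psi_1(\lambda)\ge\psi_2(\lambda)\ge\cdots$$
in such a way that two properties hold. First,
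$$
\delta(\lambda'-\lambda)\le\psi_a(\lambda')-\psi_a(\lambda)\le\lambda'-\lambda\qquad(\lambda\le\lambda'). \tag{14}
$$
Second, the inverse functions $T_a=\psi_a^{-1}$ satisfy
$$
\mathcal E\ge\sum_{j=1}^r\mathcal C_j[T_j],\qquad\mathcal C_j[T]=\int_0^{x_j}T(s)_-\,ds+\int_{x_j}^1T(s)_+\,ds. \tag{15}
$$

The $T_j$ obey two constraints. By Eq. (14),
$$
T_j(s')-T_j(s)\ge s'-s\qquad(s\le s'). \tag{16}
$$
For the second constraint, let $U(\lambda)$ be the $m\times m$ unitary propagator of $\dot y=i(C_t+\lambda W_t)y$ over $[0,2\pi]$. A real number $s$ is an eigenvalue of $D+C_t+\lambda W_t$ exactly when $e^{2\pi is}$ is an eigenvalue of $U(\lambda)$, and the multiplicities agree. Therefore $\psi_{a+m}=\psi_a-1$, and
$$
\exp\Big(2\pi i\sum_{a=1}^m\psi_a(\lambda)\Big)=\det U(\lambda)=\exp\Big(i\int_0^{2\pi}\operatorname{tr}(C_t+\lambda W_t)\,dt\Big).
$$
By continuity, $\sum_{a=1}^m\psi_a$ is an affine function of $\lambda$. Its slope is the time average of $\operatorname{tr}W_t$, which is at most $k$. Since $T_{a+m}(s)=T_a(s+1)$, every continuous function $\rho\ge0$ with compact support satisfies
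$$
\sum_{j=1}^r\int_0^1\rho(T_j(s))\,ds\le\sum_{a=1}^m\int_{\mathbb R}\rho(T_a(s))\,ds=\int_{\mathbb R}\rho\sum_{a=1}^m\psi_a'\,d\lambda\le k\int_{\mathbb R}\rho\,d\lambda. \tag{17}
$$

One can read $T_j(s)$ as the time at which a fraction $s$ of the $j$th of $r$ unit jobs is complete. Equation (16) says that no job runs faster than unit rate, and Eq. (17) says that the total rate is at most $k$. The codimension $m$ no longer appears.

### 4.3 The optimal schedule

We now minimize the sum in Eq. (15) subject to Eqs. (16) and (17). Extend the sequence $x_j$ by setting $x_j=0$ for $j\le0$ and $x_j=1$ for $j>r$. For $j\in\mathbb Z$ define
$$
\alpha_j=\sum_{l\ge1}x_{j-lk},\qquad\beta_j=\sum_{l\ge0}(1-x_{j+lk}),\qquad\sigma_j=\alpha_j-\beta_j .
$$
The sequence $\alpha_j$ is nondecreasing, $\beta_j$ is nonincreasing, and
$$
\alpha_{j+k}=\alpha_j+x_j,\qquad\sigma_{j+k}=\sigma_j+1. \tag{18}
$$
We claim that no admissible schedule costs less than $T_j^*(s)=\sigma_j+s$.

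Let $\alpha(\lambda)$ and $\beta(\lambda)$ be the piecewise linear functions with values $\alpha_j$ and $\beta_j$ at the nodes $\sigma_j$. They are well defined because $\sigma_j=\sigma_{j+1}$ forces $\alpha_j=\alpha_{j+1}$ and $\beta_j=\beta_{j+1}$. The function $\alpha$ is nondecreasing, $\beta$ is nonincreasing, and $\alpha(\lambda)-\beta(\lambda)=\lambda$. With $\rho=\min(\alpha,\beta)\ge0$ we thus have
$$
\alpha(\lambda)=\rho(\lambda)+\lambda_+,\qquad\beta(\lambda)=\rho(\lambda)+\lambda_- .
$$

Fix $j\in\{1,\dots,r\}$ and put $\sigma=T_j(x_j)-x_j$. By Eq. (16), $T_j(s)\le\sigma+s$ for $s\le x_j$, and $T_j(s)\ge\sigma+s$ for $s\ge x_j$. Hence
$$
\begin{aligned}
\mathcal C_j[T_j]+\int_0^1\rho(T_j(s))\,ds&=\int_0^{x_j}\beta(T_j(s))\,ds+\int_{x_j}^1\alpha(T_j(s))\,ds\\
&\ge\int_0^{x_j}\beta(\sigma+s)\,ds+\int_{x_j}^1\alpha(\sigma+s)\,ds=:\chi_j(\sigma).
\end{aligned}
$$
Using $\alpha(\lambda)-\beta(\lambda)=\lambda$, we find
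$$
\chi_j'(\sigma)=\alpha(\sigma+1)-\alpha(\sigma)-x_j .
$$
By Eq. (18), $\alpha(\sigma+1)-\alpha(\sigma)$ interpolates the nondecreasing values $x_i$ linearly between the nodes $\sigma_i$. So $\chi_j$ is convex and has a minimum at $\sigma_j$. Therefore
$$
\mathcal C_j[T_j]+\int_0^1\rho(T_j(s))\,ds\ \ge\ \mathcal C_j[T_j^*]+\int_{\sigma_j}^{\sigma_{j+k}}\rho\,d\lambda. \tag{19}
$$

Since $\alpha_k=\beta_{r+1}=0$, a point with $\rho(\lambda)>0$ lies in an interval $[\sigma_i,\sigma_{i+1})$ with $k\le i\le r$. It belongs to $[\sigma_j,\sigma_{j+k})$ precisely for the $k$ indices $i-k<j\le i$, all of which lie in $\{1,\dots,r\}$. The last terms of Eq. (19) therefore add up to $k\int\rho\,d\lambda$. Summing Eq. (19) over $j$ and using Eq. (17) gives $\sum_j\mathcal C_j[T_j]\ge\sum_j\mathcal C_j[T_j^*]$, as claimed.

It remains to evaluate this cost. Consider the indices in $\{1,\dots,r\}$ that belong to one residue class modulo $k$. Denote their values $x_j$ by $y_1\le\dots\le y_g$, and put $c=\sum_i(1-y_i)$. The $i$th of these indices has $\sigma_j=i-1-c$. Since $\lambda_+=\lambda_-+\lambda$, the class contributes
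$$
\begin{aligned}
\int_{-c}^{g-c}\lambda_-\,d\lambda+\sum_i\int_{y_i}^1(i-1-c+s)\,ds
&=\sum_ii(1-y_i)-\frac12\sum_i(1-y_i)^2-\frac{c^2}2\\
&=\sum_{h\le i}y_h(1-y_i).
\end{aligned} \tag{20}
$$
The sum over all classes is $L_k(\Gamma)^2/4\pi^2$. This proves Eq. (13), and with it Eq. (3).

*Remark 2.* For $k=1$ and small positive phases, $L_1(\Gamma)^2\approx2\pi(\theta_r+2\theta_{r-1}+\dots+r\theta_1)$. The same weights $1,2,3,\dots$ occur in Brockett's solution of the nilpotent control problem [19].

### 4.4 The runtime bounds

Let $H_t$ drive $\mathcal R$ around a loop with holonomy $\Gamma$ in time $\tau$, and let $\langle\!\langle\cdot\rangle\!\rangle$ denote a time average. The skewness $I(H_t;\mathcal R_t)=-\frac12\operatorname{tr}([H_t,P_t]^2)$ equals $\|Z_t\|_{\rm HS}^2$. If the rank never exceeds $k$, Eq. (5) gives
$$
\tau\ge\frac{L_k(\Gamma)}{\langle\!\langle\sqrt{I(H_t;\mathcal R_t)}\,\rangle\!\rangle}. \tag{21}
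$$
This is strictly stronger than the runtime bound of Ref. [7] whenever $k<r$. With no assumption on the rank, Eqs. (6), (7), and (11) give
$$
\tau\ge\frac{2L_1(\Gamma)}{\langle\!\langle\|H_t\|_{\rm tr}\rangle\!\rangle},\qquad\tau\ge\frac{\Lambda_m(\Gamma)}{\langle\!\langle\|H_t\|_{\rm op}\rangle\!\rangle}. \tag{22}
$$
The parallel transporting Hamiltonians of Sec. 6 attain Eq. (21) when $m\ge k$. They attain the first bound in Eq. (22) in every codimension, and they come within a factor $\sqrt3$ of the second.

*Example 1.* Each of the eigenvalues $1,i,-1,-i$ of the $n$-dimensional Fourier transform has multiplicity $n/4+O(1)$. Counting the pairs in Eq. (1) gives, uniformly in $k$,
$$
L^2=\frac{5\pi^2n}8+O(1),\qquad L_k^2=\frac{5\pi^2n^2}{32k}+O(n).
$$
The first two bounds in Eq. (7) then agree to leading order as $n/m\to\infty$. Under the constraint $\|H_t\|_{\rm op}\le\Omega$, the least time for a holonomic Fourier transform is therefore
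$$
(1+o(1))\sqrt{\frac5{32}}\;\frac{\pi n}{m\Omega}.
$$

## 5 Pulse areas and ancillary levels

### 5.1 The least total pulse area

Suppose that, apart from terms commuting with $P_t$, the Hamiltonian is a sum of two-level couplings,
$$
H_t=\sum_\mu\Omega_{\mu;t}|a_{\mu;t}\rangle\langle b_{\mu;t}|+{\rm H.c.}
$$
The unit vectors may depend on time, and the pulses may overlap. Equations (6) and (11) give
$$
\sum_\mu\int_0^\tau|\Omega_{\mu;t}|\,dt\ge L_1(\Gamma).
$$
By Sec. 6.1, equality is attained by a single coupling between two moving vectors, with one auxiliary level.

Table 1 compares this minimum with the bound of Ref. [7] and with the area needed to generate the eigenphases one after another. For a further comparison, the qutrit shift gate of Ref. [13] uses two pulses of area $\pi$.

| Gate | Phases $\theta_j$ | $L(\Gamma)$ | Least area $L_1(\Gamma)$ | $\sum_jL(\theta_j)$ |
|---|---|---|---|---|
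| Qutrit shift | $2\pi/3,\ 4\pi/3$ | $4\pi/3$ | $2\sqrt5\,\pi/3$ | $4\sqrt2\,\pi/3$ |
| Qutrit Fourier | $\pi/2,\ \pi$ | $\sqrt7\,\pi/2$ | $3\pi/2$ | $(2+\sqrt3)\pi/2$ |
| iSWAP | $\pi/2,\ 3\pi/2$ | $\sqrt6\,\pi/2$ | $\sqrt7\,\pi/2$ | $\sqrt3\,\pi$ |
| Hadamard $\otimes\,1$ on two qubits | $\pi,\ \pi$ | $\sqrt2\,\pi$ | $\sqrt3\,\pi$ | $2\pi$ |

*Table 1. Least total pulse areas of four gates.*

### 5.2 Gates mediated by a bus

The inequalities also apply to gates that are not implemented holonomically. Suppose that $P_0H_tP_0=0$, so that the Hamiltonian has no terms within the fixed computational space. Suppose also that the propagator $U_t$ satisfies $U_\tau|_{\mathcal R}=\Gamma$. For $n=2$ and $m=1$, this includes the setting of Ref. [12].

The frames $U_t^\dagger F_0$ are horizontal. They span a loop with holonomy $\Gamma^{-1}$ whose principal speeds are the singular values of $H_tP_0$. Equation (1) gives $L_k(\Gamma^{-1})=L_k(\Gamma)$. Hence, if $\mathcal R$ couples directly to only $k$ bus levels,
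$$
\int_0^\tau\|H_tP_0\|_{\rm HS}\,dt\ge L_k(\Gamma). \tag{23}
$$
The bus may be coupled to any number of ancillary levels by controls of any strength. Remark 3 below attains Eq. (23) without them, so such ancillas never reduce the minimum.

## 6 Tightness of the isoholonomic bounds

### 6.1 Loops that attain the bounds

Let $G$ be a nonempty subset of $\{1,\dots,r\}$. Denote its values $x_j$ by $y_1\le\dots\le y_g$, and renumber the corresponding eigenvectors $|u_1\rangle,\dots,|u_g\rangle$. Set
$$
a_i=i-1+y_i,\qquad c=\sum_i(1-y_i),\qquad b_i^2=-\frac{\prod_{l=0}^g(a_i-l)}{\prod_{h\ne i}(a_i-a_h)} .
$$
Since $i-1<a_i<i$, each $b_i^2$ is positive. With a unit vector $|e\rangle\in\mathcal R^\perp$, define
$$
H_G=c|e\rangle\langle e|+\sum_i\Big(a_i|u_i\rangle\langle u_i|+b_i|e\rangle\langle u_i|+b_i|u_i\rangle\langle e|\Big). \tag{24}
$$
This is the classical bordered matrix with prescribed interlacing eigenvalues [20]. The partial fraction expansion
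$$
\frac{\prod_{l=0}^g(z-l)}{\prod_i(z-a_i)}=z-c-\sum_i\frac{b_i^2}{z-a_i}
$$
shows that its eigenvalues on the span of $|e\rangle$ and the $|u_i\rangle$ are $0,1,\dots,g$. Computing $\operatorname{tr}H_G^2$ in two ways and using Eq. (20), we get
$$
\sum_ib_i^2=\frac12\sum_i(i^2-a_i^2)-\frac{c^2}2=\frac{L_1(\Gamma_G)^2}{4\pi^2}. \tag{25}
$$

Now take disjoint sets $G_1,\dots,G_q$ with $q\le m$, assign orthonormal vectors $|e\rangle$ to them, and let $H=\sum_aH_{G_a}$. Since $e^{-2\pi iH}=1$, the curve $\mathcal R_t=e^{-itH}\mathcal R$ closes at $t=2\pi$. Its horizontal lift is
$$F_t=e^{-itH}F_0\,e^{itF_0^\dagger HF_0}.$$
The holonomy therefore agrees with $\Gamma$ on the eigenvectors indexed by $\bigcup_aG_a$ and fixes the others. By Eq. (25), the nonzero principal speeds are the constants $L_1(\Gamma_{G_a})/2\pi$. Identifying a unitarily invariant norm $\Phi$ with its symmetric gauge function, we obtain
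$$
\mathcal L_\Phi[\mathcal R_t]=\Phi\big(L_1(\Gamma_{G_1}),\dots,L_1(\Gamma_{G_q})\big). \tag{26}
$$

Choose the $G_a$ to be the nonempty residue classes modulo $k'=\min(k,m)$. The loop has holonomy $\Gamma$ and rank at most $k'$. By Eqs. (9) and (26),
$$\mathcal L_k[\mathcal R_t]^2=\mathcal L[\mathcal R_t]^2=\sum_aL_1(\Gamma_{G_a})^2=L_{k'}(\Gamma)^2 .$$
This proves Eq. (4) and the tightness of Eqs. (5) and (6). Equation (10) supplies a parallel transporting Hamiltonian for the same loop.

*Remark 3.* Let $H_0$ be the diagonal part of $H$. The Hamiltonian $e^{itH_0}(H-H_0)e^{-itH_0}$ couples $\mathcal R$ only to the fixed vectors $|e\rangle$. Its propagator $e^{itH_0}e^{-itH}$ restricts to $\Gamma$ at $t=2\pi$, so it attains Eq. (23).

### 6.2 The operator norm

Applying Eq. (6) to one-dimensional subloops gives $\mathcal L_{\rm op}\ge L(\theta_j)$ for every $j$. Also, $\sqrt m\,\mathcal L_{\rm op}\ge\mathcal L\ge L_m(\Gamma)$. This proves the first inequality in Eq. (7).

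For the second, use the residue classes modulo $m$ in Eq. (26). The resulting loop has $\mathcal L_{\rm op}=\max_GL_1(\Gamma_G)$. We claim that any two classes $G$ and $G'$, with $G'$ possibly empty, satisfy
$$
L_1(\Gamma_G)^2\le L_1(\Gamma_{G'})^2+\sum_{j\in G'}L(\theta_j)^2+\max_jL(\theta_j)^2. \tag{27}
$$
This is clear for $G'=G$, so let $G'\neq G$.

For $i<j$ in $G$, let $i'$ be the first index of $G'$ after $i$, and let $j'$ be the last index of $G'$ before $j$. The map $(i,j)\mapsto(i',j')$ is injective, $i'\le j'$, and $\theta_i(2\pi-\theta_j)\le\theta_{i'}(2\pi-\theta_{j'})$. So the off-diagonal terms of $L_1(\Gamma_G)^2$ add up to at most $L_1(\Gamma_{G'})^2$.

For the diagonal terms, let $j_0$ maximize $L(\theta_j)$ over $G$. Move every other index of $G$ toward $j_0$ until it first meets $G'$. This map is injective. It does not decrease $L(\theta_j)$, because $\theta(2\pi-\theta)$ is concave. This proves Eq. (27).

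Averaging Eq. (27) over the $m$ classes $G'$ gives the second inequality in Eq. (7). The third follows from $L(\Gamma)\le L_m(\Gamma)$.

The loop attains $\Lambda_m(\Gamma)$ exactly if $m\ge r$, since each nonempty class is then a single index. It also does so if $m$ divides the multiplicity of every $\theta_j$, since all classes then have the same phases.

### 6.3 One loop for all unitarily invariant norms

Put $\phi_j=\min(\theta_j,2\pi-\theta_j)$. For $S\subseteq\{1,\dots,r\}$ define
$$
N_S(u)=\#\{j\in S:\phi_j>u\},\qquad M(S)^2=2\pi\int_0^\pi N_S(u)^2\,du .
$$
We first show that
$$
\tfrac12M(S)\le L_1(\Gamma_S)\le M(S). \tag{28}
$$
The upper bound holds because $M(S)^2=2\pi\sum_{i,j\in S}\min(\phi_i,\phi_j)$, while $\theta_i(2\pi-\theta_j)\le2\pi\min(\phi_i,\phi_j)$ for $i\le j$.

For the lower bound, let $f(s)=\#\{j\in S:\theta_j<s\}$, and let $\bar f$ be its mean on $[0,2\pi]$. The number $\theta_i(2\pi-\theta_j)$ is the area of the rectangle $0<s<\theta_i$, $\theta_j<s'<2\pi$. Almost every point with $s<s'$ lies in $d(d+1)/2$ of these rectangles, where $d=f(s')-f(s)$. Hence
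$$
\begin{aligned}
L_1(\Gamma_S)^2&\ge\frac12\iint_{s<s'}\big(f(s')-f(s)\big)^2ds\,ds'=\pi\int_0^{2\pi}(f-\bar f)^2ds\\
&\ge\frac\pi2\int_0^\pi\big(f(2\pi-u)-f(u)\big)^2du=\frac{M(S)^2}4 .
\end{aligned}
$$

For the rest of this section, renumber the eigenvectors so that $\phi_1\ge\dots\ge\phi_r$. Let $N=N_{\{1,\dots,r\}}$ and $M_q=M(\{1,\dots,\min(q,r)\})$. Then
$$M_q^2=2\pi\int_0^\pi\min(N,q)^2\,du ,$$
so $M_q$ is nondecreasing and $M_q/q$ is nonincreasing.

Consider any loop with holonomy $\Gamma$, and put $\ell_a=\int_0^\tau v_a\,dt$ and $\kappa_q=\ell_1+\dots+\ell_q$. Apply Eqs. (6) and (28) to the subloop of the first $\min(q,r)$ eigenvectors, and also to the whole loop. This gives
$$
M_q\le2\kappa_q,\qquad M_r\le2\kappa_m. \tag{29}
$$
Here it matters that Eq. (6) holds in every codimension, since the codimension of a subloop can be large.

Suppose an interval of indices $\{p,\dots,p'\}$ is split into residue classes modulo $p$. Each class $G$ has $N_G\le\min(N,p')/p$. By Eq. (28),
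$$
L_1(\Gamma_G)\le M_{p'}/p. \tag{30}
$$

The loop $\mathcal R_t^*$ consists of two loops from Sec. 6.1, run in succession. Either is omitted if its index set is empty.

The first loop treats the indices $m,\dots,r$, split into residue classes modulo $m$. By Eqs. (29) and (30), each class has $L_1(\Gamma_G)\le2\kappa_m/m$. For $q\le m$, the $q$ largest of these numbers add up to at most $2q\kappa_m/m\le2\kappa_q$.

The second loop treats the indices smaller than $m$, using a doubling decomposition of the kind familiar from interpolation theory [21]. Divide these indices into consecutive blocks starting at $p_0=1,p_1,p_2,\dots$, where $p_{i+1}$ is the first index with $M_{p_{i+1}}>2M_{p_i}$. Split the $i$th block into residue classes modulo $p_i$. There are fewer than $m$ nonempty classes in all, so there are enough auxiliary levels.

By Eq. (30), each class of the $i$th block has $L_1(\Gamma_G)\le2M_{p_i}/p_i$. Fix $q$. The blocks with $p_i\le q$ contribute at most $\sum_{p_i\le q}2M_{p_i}\le4M_q$ in total. Every class in a later block contributes at most $2M_q/q$. So the $q$ largest numbers $L_1(\Gamma_G)$ add up to at most $6M_q\le12\kappa_q$.

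The Ky Fan dominance theorem [22] says that if, for every $q$, the sum of the $q$ largest entries of one nonnegative vector is at most that of another, then every symmetric gauge function orders the two vectors in the same way. Together with Eq. (26) and the triangle inequality, it gives
$$
\mathcal L_\Phi[\mathcal R_t^*]\le(2+12)\,\Phi(\ell_1,\ell_2,\dots)\le14\int_0^\tau\Phi(v_1,v_2,\dots)\,dt .
$$
The loop $\mathcal R_t^*$ has holonomy $\Gamma$ and depends neither on $\Phi$ nor on the comparison loop. This proves Eq. (8).

## 7 Summary

We have solved the isoholonomic problem for all spectral $k$-support norms, in every dimension and codimension. The inequality of Ref. [7] is the case $k\ge n$. The other cases give the shortest loops of bounded rank and the least total pulse area of a holonomic gate, and they show that additional levels lower neither quantity. They also determine the shortest loop within a factor $\sqrt3$ for the operator norm and within a factor $14$ for every unitarily invariant norm. The exact minima for these remaining norms are left open in general.

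## Appendix A: A trace inequality for block matrices

Let
$$K=\begin{pmatrix}A&B^\dagger\\B&C\end{pmatrix}$$
be a finite Hermitian matrix, and let $W$ be a positive definite matrix of the same size as $C$. Write $\#(X>s)$ for the number of eigenvalues of $X$ greater than $s$, and put
$$
\xi(s)=\#(K>s)-\#(A>s),\qquad\nu(s,\lambda)=\xi(s)-\#(C+\lambda W>s).
$$
We prove that
$$
\operatorname{tr}(B^\dagger W^{-1}B)\ge\iint_{\mathbb R^2}\big(\operatorname{sgn}(\lambda)\,\nu(s,\lambda)\big)_+\,d\lambda\,ds. \tag{A1}
$$
The proof takes logarithms of matrix-valued Herglotz functions, as in Refs. [14, 15], to obtain a second-order trace formula in the spirit of Koplienko [23].

Define
$$
h_0(z)=W^{-1/2}(z-C)W^{-1/2},\qquad h(z)=h_0(z)+W^{-1/2}B(A-z)^{-1}B^\dagger W^{-1/2}.
$$
Both have positive definite imaginary parts for $\operatorname{Im}z>0$. Both are Hermitian and invertible at real points outside the finite set $\Sigma$ of eigenvalues of $K$, $A$, and $C$. Use the logarithm with argument in $(-\pi/2,3\pi/2)$, and set
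$$
f(z)=\operatorname{tr}\big[h_0(z)\big(\log h(z)-\log h_0(z)\big)\big].
$$
This function is analytic in the upper half plane and continuous up to $\mathbb R\setminus\Sigma$. Let $\Xi(s)$ and $\Xi_0(s)$ be the projections onto the negative spectral subspaces of $h(s)$ and $h_0(s)$. For real $s\notin\Sigma$,
$$
\operatorname{Im}f(s)=\pi\eta(s),\qquad\eta(s)=\operatorname{tr}\big[h_0(s)\big(\Xi(s)-\Xi_0(s)\big)\big].
$$
The function $\eta$ is bounded and vanishes for large $|s|$.

The singularities of $f$ at $\Sigma$ are at most logarithmic. To see this, note that an invertible matrix $X$ with nonnegative imaginary part satisfies
$$
\log X=i\int_0^\infty\big[(1+iu)^{-1}-(X+iu)^{-1}\big]\,du .
$$
We have $\|(X+iu)^{-1}\|\le\min(1/u,2\|X^{-1}\|)$, and the integrand is also bounded by $(1+\|X\|)/u^2$. Hence $\|\log X\|$ is at most a constant times $\log(2+\|X\|+\|X^{-1}\|)$. The claim follows because $h$, $h_0$, and their inverses are rational in $z$.

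For large $z$ in the closed upper half plane, put $R=W^{-1/2}BB^\dagger W^{-1/2}$. Then
$$
h_0/z=W^{-1}+O(z^{-1}),\qquad h/z=h_0/z-R/z^2+O(z^{-3}),
$$
and $\log h-\log h_0=\log(h/z)-\log(h_0/z)$. The derivative of the logarithm at a positive definite matrix $Y$ satisfies $\operatorname{tr}[Y\,d\log_Y(R)]=\operatorname{tr}R$, as one sees in an eigenbasis of $Y$. Consequently,
$$f(z)=-\frac{\operatorname{tr}R}{z}+O(z^{-2}).$$
Apply Cauchy's theorem to a large half disk, indented at $\Sigma$, and take imaginary parts. In the limit we obtain
$$
\int_{\mathbb R}\eta(s)\,ds=\operatorname{tr}R=\operatorname{tr}(B^\dagger W^{-1}B). \tag{A2}
$$

Fix $s\notin\Sigma$. The matrix $W^{1/2}h(s)W^{1/2}$ is the Schur complement of $s-A$ in $s-K$. By additivity of inertia, $\Xi(s)$ has rank $\xi(s)$. Let $\mu_1\le\mu_2\le\cdots$ be the eigenvalues of $h_0(s)$. The trace of $h_0(s)$ against a projection of rank $\xi$ is at least $\mu_1+\dots+\mu_\xi$. Therefore
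$$
\eta(s)\ge\sum_{a\le\xi}\mu_a+\sum_a(\mu_a)_-=\sum_{a\le\xi}(\mu_a)_++\sum_{a>\xi}(\mu_a)_- . \tag{A3}
$$
Since $h_0(s)-\lambda$ is congruent to $s-C-\lambda W$, we have $\nu(s,\lambda)=\xi(s)-\#\{a:\mu_a<\lambda\}$. The last two sums in Eq. (A3) thus equal $\int_0^\infty\nu_+\,d\lambda$ and $\int_{-\infty}^0\nu_-\,d\lambda$, respectively. Integrating over $s$ and using Eq. (A2) proves Eq. (A1).

## Appendix B: Derivation of the energy estimate

We prove Eqs. (14) and (15) by applying Appendix A to Fourier truncations of the operator $\mathsf K$ in Eq. (12).

For a finite interval $I$ of integers, let a superscript $I$ denote compression to the modes $e^{-ilt}$ with $l\in I$. The matrix
$$
\begin{pmatrix}B_t^\dagger W_t^{-1}B_t&B_t^\dagger\\B_t&W_t\end{pmatrix}
$$
is positive semidefinite for each $t$, and hence so is its compression. Taking a Schur complement and then the trace gives
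$$
\operatorname{tr}\big[(B^I)^\dagger(W^I)^{-1}B^I\big]\le\operatorname{tr}\big[(B^\dagger W^{-1}B)^I\big]=|I|\,\mathcal E .
$$
Let $\xi_I$ and $\nu_I$ be the functions of Appendix A for $\mathsf K^I$ and $W^I$. By Eq. (A1), the integral of $(\operatorname{sgn}(\lambda)\nu_I)_+$ over $\mathbb R^2$ is at most $|I|\mathcal E$.

For an integer $q$, multiplication by $e^{iqt}$ shows that $\nu_I(s+q,\lambda)=\nu_{I-q}(s,\lambda)$. Take $I=\{-N^2-N,\dots,N^2+N\}$. Among the strips $q<s<q+1$ with $|q|\le N^2$, choose one on which the integral is smallest, and put $I_N=I-q$. Then $I_N$ contains $\{-N,\dots,N\}$, and
$$
\int_0^1\!\!\int_{\mathbb R}\big(\operatorname{sgn}(\lambda)\,\nu_{I_N}\big)_+\,d\lambda\,ds\le\frac{2N^2+2N+1}{2N^2+1}\,\mathcal E. \tag{B1}
$$

We next show that the truncated spectra converge. Let $\Pi_N$ be the projection onto the modes in $I_N$, and let $V$ be bounded and self-adjoint. Then $\Pi_NV\Pi_N\to V$ strongly. Since $(D-i)^{-1}$ is compact, $D+\Pi_NV\Pi_N\to D+V$ in the norm resolvent sense. Under such convergence, the spectral projection of a bounded interval whose endpoints avoid the limiting spectrum converges in norm [24]. The modes outside $I_N$ contribute only eigenvalues of modulus greater than $N$. Hence $(D+V)^{I_N}$ and $D+V$ eventually have equally many eigenvalues in any such interval.

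Fix $s_0\in(0,x_1)$. Applying this fact to $\mathsf K$ and to $D+A$, we get
$$
\xi_{I_N}(s)-\xi_{I_N}(s_0)\longrightarrow\#\{j\in\{1,\dots,r\}:x_j<s\} \tag{B2}
$$
for every $s\in(0,1)$ other than $x_1,\dots,x_r$.

Let $\psi_a^N(\lambda)$ be the eigenvalue of $(D+C+\lambda W)^{I_N}$ in position $\xi_{I_N}(s_0)+a$, counted from the largest. The operators $\mathsf K$, $D+A$, and $D+C$ are bounded perturbations of $D$. By Weyl's inequalities, the ordered eigenvalues of their compressions stay within a fixed distance of those of $D^{I_N}$. It follows that $\nu_{I_N}(s_0,0)$ is bounded in $N$. Thus, for fixed $a$, the position $\xi_{I_N}(s_0)+a$ stays within a bounded distance of $\#((D+C)^{I_N}>s_0)$. So $\psi_a^N(0)$ is defined for large $N$ and remains bounded.

Since $\delta\le W^{I_N}\le1$, each $\psi_a^N$ satisfies Eq. (14). By the Arzelà–Ascoli theorem and a diagonal argument, there is a subsequence along which $\psi_a^N\to\psi_a$ locally uniformly for every $a\in\mathbb Z$. The limits satisfy Eq. (14). By the convergence of eigenvalue counts, they list the spectrum of $D+C+\lambda W$ in nonincreasing order and with multiplicity.

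Together with Eq. (B2), this shows that along the subsequence, for almost all $(s,\lambda)\in(0,1)\times\mathbb R$,
$$
\nu_{I_N}(s,\lambda)\longrightarrow\nu(s,\lambda)=\#\{j\in\{1,\dots,r\}:x_j<s\}-\max\{a:\psi_a(\lambda)>s\}.
$$
The $x_j$ are nondecreasing in $j$ and the $\psi_j$ are nonincreasing in $j$. Therefore, with $j$ ranging over $\{1,\dots,r\}$,
$$
\nu_+\ge\#\{j:x_j<s,\ \lambda<T_j(s)\},\qquad\nu_-\ge\#\{j:x_j>s,\ \lambda>T_j(s)\}.
$$
Fatou's lemma and Eq. (B1) now give
$$
\mathcal E\ge\int_0^1\Big(\int_0^\infty\nu_+\,d\lambda+\int_{-\infty}^0\nu_-\,d\lambda\Big)ds\ge\sum_{j=1}^r\Big(\int_{x_j}^1T_j(s)_+\,ds+\int_0^{x_j}T_j(s)_-\,ds\Big),
$$
which is Eq. (15).
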